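\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\QS}{\check{\mathscr{S}}}
\newcommand{\YQS}{\hat{\mathscr{S}}}
\newcommand{\ys}{\hat{\mathbf{s}}}
\newcommand{\ns}{\check{\mathbf{s}}}
\newcommand{\dI}{\mathfrak{S}^*}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\BB}{\mathbb{B}}

\title[Coproduct Positivity Determines Quasisymmetric Schurs]{Coproduct Positivity Determines the Quasisymmetric Schur Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quasisymmetric Schur functions, noncommutative Schur functions, immaculate functions, Littlewood--Richardson rule}

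\begin{document}
\maketitle

\paragraph{Abstract.}
We consider monomial-positive bases $\{B_\alpha\}$ of the quasisymmetric functions in which each Schur function $s_\lambda$ is the sum of the $B_\alpha$ over the rearrangements $\alpha$ of $\lambda$. We prove that exactly two of these bases have a coproduct with nonnegative integer structure constants: the quasisymmetric Schur functions and the Young quasisymmetric Schur functions. Dually, up to automorphism and reversal, there is only one composition-indexed lift of the Schur basis and its Littlewood--Richardson rule to the noncommutative symmetric functions. The main step shows that, on shapes with a long first row, any such lift is built by the creation operators of the immaculate basis.

\section{Introduction}

The Schur functions are the characters of the irreducible polynomial representations of the general linear groups, and they represent the Schubert classes of Grassmannians. Both the product and the coproduct of the Hopf algebra $Sym$ of symmetric functions are given in the Schur basis by the Littlewood--Richardson coefficients, which are nonnegative integers~\cite{Mac95}. Zelevinsky~\cite{Zel81} showed that this positivity, together with self-duality, characterizes the Schur basis.

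The algebra $Sym$ is contained in Gessel's algebra $QSym$ of quasisymmetric functions~\cite{Ges84}, and it is a quotient of the dual algebra $NSym$ of noncommutative symmetric functions~\cite{GKLLRT95}. Neither of these is self-dual, so Zelevinsky's theorem does not say what their Schur bases should be. Several candidates have been constructed, each from its own kind of tableau.

Haglund, Luoto, Mason, and van Willigenburg~\cite{HLMvW11a} obtained the \emph{quasisymmetric Schur functions} $\QS_\alpha$ from specialized nonsymmetric Macdonald polynomials. Reversing the variables gives the \emph{Young quasisymmetric Schur functions} $\YQS_\alpha$~\cite{LMvW13}. Each of these bases splits $s_\lambda$ into pieces indexed by the rearrangements of $\lambda$. Bessenrodt, Luoto, and van Willigenburg~\cite{BLvW11} proved that the coproducts of these pieces obey a Littlewood--Richardson rule.

A different approach led Berg, Bergeron, Saliola, Serrano, and Zabrocki~\cite{BBSSZ14} to the \emph{immaculate basis} of $NSym$, which is generated by noncommutative creation operators. Further analogues include the shin basis~\cite{CFLSX14} and the row-strict quasisymmetric Schur functions~\cite{MR14}. Allen, Hallam, and Mason~\cite{AHM18} connected the first two approaches. They proved that the dual immaculate functions $\dI_\alpha$ are nonnegative combinations of the $\YQS_\beta$, so that the latter occupy the middle of a tower of Schur-like bases.

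These results leave open whether the $\YQS_\alpha$ are canonical. Their definition rests on a particular triple rule for fillings, and one might expect other rules to give other bases with the same good properties. In this paper we prove that there are no others.

\begin{theorem}\label{thm:main}
Let $\{B_\alpha\}$ be a basis of $QSym$, indexed by compositions, with the following properties.
\begin{enumerate}
\item Each $B_\alpha$ has nonnegative monomial coefficients.
\item For each partition $\lambda$ we have $s_\lambda=\sum_\alpha B_\alpha$, summed over the rearrangements $\alpha$ of $\lambda$.
\item Each $\Delta(B_\gamma)$ is a nonnegative integer combination of the $B_\alpha\otimes B_\beta$.
\end{enumerate}
Then, as a set, $\{B_\alpha\}$ is either $\{\QS_\alpha\}$ or $\{\YQS_\alpha\}$.
\end{theorem}

Condition (1) is only a normalization. The dual statement makes this clear.

\begin{theorem}\label{thm:dual}
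Let $\{b_\alpha\}$ be a homogeneous basis of $NSym$ whose multiplicative structure constants are nonnegative integers. Suppose that the commutative image of $b_\alpha$ is $s_\lambda$ whenever $\alpha$ rearranges to $\lambda$. Then $\{b_\alpha\}$ is the image of the noncommutative Schur basis or of the Young noncommutative Schur basis under a graded algebra automorphism which preserves commutative images.
\end{theorem}

Nothing is assumed about tableaux, about the fundamental basis, or about the product of $QSym$. Fundamental positivity, the rule for multiplying by a Schur function~\cite{HLMvW11b}, and (up to reversal) the expansion in~\cite{AHM18} therefore hold for every basis satisfying (1)--(3). To our knowledge, no characterization of this kind was known. The closest results are the existence theorem of~\cite{BLvW11}, to which Theorem~\ref{thm:dual} is a converse, and the rigidity theorems of Jia, Wang, and Yu~\cite{JWY19}. The latter start from a given basis and determine the automorphisms which preserve it.

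A direct induction on degree does not prove Theorem~\ref{thm:main}, since the axioms in degrees at most $n$ need not determine the basis in degree $n$ (Example~\ref{ex:false}). We instead let the first row of the shapes grow, as in the classical stability theory of symmetric group characters. In this range, positivity forces the unknown basis to be generated by the immaculate creation operators. This yields a positive Pieri rule in $QSym$ in \emph{every} degree, and with that rule the induction goes through.

Section~\ref{sec:background} collects definitions and the known Pieri rules. Section~\ref{sec:stable} studies shapes with a long first row. In Section~\ref{sec:proof} we prove the two theorems, derive some consequences, and show that the hypotheses are needed. Section~\ref{sec:future} lists open questions.

\section{Background}\label{sec:background}

A \emph{composition} $\alpha\vDash n$ is a sequence of positive integers with sum $|\alpha|=n$. We write $\lambda(\alpha)$ for the partition obtained by sorting its parts, $\alpha^{rev}$ for its reverse, and $(\alpha,\beta)$ for concatenation. Parts equal to zero are always deleted. For a partition $\lambda$, let $\bar\lambda=(\lambda_2,\lambda_3,\dots)$. Dominance order is denoted by $\preceq$, and $[i,j]=\{i,i+1,\dots,j\}$.

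We use the following consequences of the Littlewood--Richardson rule. If $c^\lambda_{\mu\nu}>0$, then $\lambda$ contains $\mu$ and $\nu$, and $\mu\cup\nu\preceq\lambda\preceq\mu+\nu$. Both extreme shapes occur with coefficient $1$. Moreover,
\begin{equation}\label{eq:firstrow}
c^\lambda_{\mu\nu}=c^{\bar\lambda}_{\bar\mu\bar\nu}\qquad\text{if }\lambda_1=\mu_1+\nu_1,
\end{equation}
because in this case all the $1$'s of a Littlewood--Richardson tableau lie in the first row.

We work over $\mathbb{Q}$. The algebra $QSym$ has the monomial basis $\{M_\alpha\}$ and the fundamental basis $\{F_\alpha\}$, and $\Delta(M_\gamma)=\sum_{(\alpha,\beta)=\gamma}M_\alpha\otimes M_\beta$. Its graded dual $NSym$ is the free associative algebra on $H_1,H_2,\dots$, where $H_r$ has degree $r$ and $H_0=1$. The products $H_\alpha=H_{\alpha_1}H_{\alpha_2}\cdots$ are dual to the $M_\alpha$. We write $|a|$ for the degree of a homogeneous element $a$.

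The \emph{commutative image} of $a\in NSym$ is $\chi(a)$, where $\chi:NSym\to Sym$ is the algebra map with $\chi(H_r)=h_r$. This map is adjoint to the inclusion of $Sym$ in $QSym$. \emph{Reversal} is the anti-automorphism $\rho$ of $NSym$ which fixes every $H_r$. It is adjoint to $M_\alpha\mapsto M_{\alpha^{rev}}$.

For $f\in QSym$, let $f^\perp$ be the operator on $NSym$ adjoint to multiplication by $f$. Since $\Delta(H_r)=\sum_iH_i\otimes H_{r-i}$, the operator $\eta=\sum_{j\ge0}h_j^\perp$ is the algebra automorphism given by
$$\eta(H_r)=H_0+H_1+\dots+H_r.$$
Its inverse is $\sum_{i\ge0}(-1)^ie_i^\perp$.

\begin{definition}[\cite{BBSSZ14}]
The \emph{immaculate creation operators} are
$$\BB_m(a)=\sum_{i\ge0}(-1)^iH_{m+i}\,e_i^\perp(a).$$
\end{definition}

It is convenient to index these by total degree. For homogeneous $a$ with $|a|<n$, put $\Phi_n(a)=\BB_{n-|a|}(a)$, and extend linearly. For homogeneous $a$ and $c$ we have
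\begin{equation}\label{eq:Phi}
\Phi_n(\eta(a))=H_{n-|a|}\,a,\qquad\qquad \Phi_n(a)\,c=\Phi_{n+|c|}(a\,\eta(c)).
\end{equation}
The first identity follows from the formula for $\eta^{-1}$. The second follows from the first by writing $a$ as a combination of elements $\eta(a')$.

Let $\{\ns_\alpha\}$ and $\{\ys_\alpha\}$ be the bases dual to $\{\QS_\alpha\}$ and $\{\YQS_\alpha\}$. These are the \emph{noncommutative Schur functions} and the \emph{Young noncommutative Schur functions}, and $\ys_\alpha=\rho(\ns_{\alpha^{rev}})$. Their Pieri rules use three operators on compositions.
\begin{itemize}
\item The operator $d_i$ subtracts $1$ from the leftmost part equal to $i$.
\item The operator $t_1$ appends a part $1$. For $i\geq2$, the operator $t_i$ adds $1$ to the rightmost part equal to $i-1$.
\item The operator $u_i$ sends $\beta$ to $(i,\,d_1d_2\cdots d_{i-1}\beta)$.
\end{itemize}
If a required part does not exist, the result is undefined and the corresponding summand is omitted. On $\lambda(\alpha)$, the operator $d_i$ removes a cell from column $i$, while $t_i$ and $u_i$ add a cell to column $i$.

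\begin{theorem}[\cite{BLvW11,HLMvW11a,Tew15}]\label{thm:known}
We have $\ys_{(n)}=H_n$ and $\chi(\ys_\alpha)=s_{\lambda(\alpha)}$, and the basis $\{\ys_\alpha\}$ has nonnegative integer structure constants. Furthermore,
\begin{align}
\ys_\alpha H_k&=\sum_{i_1<\dots<i_k}\ys_{t_{i_k}\cdots t_{i_1}\alpha},\label{eq:right}\\
H_m\ys_\beta&=\sum_{i_1<\dots<i_m}\ys_{u_{i_m}\cdots u_{i_1}\beta},\label{eq:left}\\
h_1^\perp\ys_\gamma&=\sum_i\ys_{d_i\gamma}.\label{eq:down}
\end{align}
\end{theorem}

The positivity is \cite[Theorem 3.5]{BLvW11}. The three rules are the reversals of \cite[Corollary 3.8]{BLvW11}, \cite[Theorem 9.3]{Tew15}, and the dual of the one-cell case of \cite[Theorem 6.3]{HLMvW11a}. All three are stated with these operators in \cite[Section 3]{TvW18}. Rule \eqref{eq:right} determines the $\ys_\alpha$, so the reader may take it as their definition.

We will use \eqref{eq:left} in a closed form. For $C=\{c_1<\dots<c_j\}$, put $d_C=d_{c_1}\cdots d_{c_j}$. If $i'>i$, then $u_{i'}(i,\beta)=(i',d_{i+1}\cdots d_{i'-1}\beta)$. Also $d_i$ and $d_j$ commute when $|i-j|\geq2$. Hence
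\begin{equation}\label{eq:closed}
u_{i_m}\cdots u_{i_1}\beta=(f,d_C\beta),\qquad\text{where } f=i_m\text{ and } C=[1,f]\setminus\{i_1,\dots,i_m\}.
\end{equation}

We now name the bases to be classified.

\begin{definition}
A \emph{lift} is a homogeneous basis $\cB=\{b_\alpha\}$ of $NSym$ which has nonnegative integer structure constants and satisfies $\chi(b_\alpha)=s_{\lambda(\alpha)}$. We call $\lambda(\alpha)$ the \emph{shape} of $b_\alpha$. A lift is \emph{normalized} if $b_{(n)}=H_n$ for all $n$.
\end{definition}

The \emph{terms} of a nonnegative integer combination of elements of $\cB$ are the basis elements in it, counted with multiplicity. Applying $\chi$ shows that if $b$ and $c$ have shapes $\mu$ and $\nu$, then $bc$ has exactly $c^\lambda_{\mu\nu}$ terms of shape $\lambda$. We use this fact throughout.

\begin{lemma}\label{lem:label}
Every lift is the image of a normalized lift under a graded automorphism $\varphi$ with $\chi\varphi=\chi$. A normalized lift can be relabeled so that $b_\alpha$ is the unique term of $H_\alpha$ of shape $\lambda(\alpha)$.
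\end{lemma}

\begin{proof}
Since $\chi(b_{(n)})=h_n$, the coefficient of $H_n$ in $b_{(n)}$ is $1$. Thus $\varphi(H_n)=b_{(n)}$ defines the required automorphism.

In a normalized lift, $H_\alpha$ has one term of shape $\lambda(\alpha)$, and its other terms have strictly larger shapes. So the span of the $H_\alpha$ with $\lambda(\alpha)\succeq\lambda$ lies in the span of the basis elements with shape $\succeq\lambda$. The two spaces have the same dimension, so they are equal. Hence every basis element of shape $\lambda$ is a term of some $H_\alpha$ with $\lambda(\alpha)=\lambda$. Counting shows that this $\alpha$ is unique.
\end{proof}

We always use this labeling, which agrees with that of $\{\ys_\alpha\}$ by \eqref{eq:right}. It has the following consequences.
\begin{itemize}
\item The term of $b_\alpha b_\beta$ of smallest shape is $b_{(\alpha,\beta)}$.
\item Every basis element of degree $n$ is a term of $H_1^n$, because $H_r$ is a term of $H_1^r$.
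\end{itemize}

Put $G_r=b_{(1^r)}$. Since $\chi(G_r)=e_r$, the element $G_r$ is $(-1)^{r-1}H_r$ plus a polynomial in $H_1,\dots,H_{r-1}$. So the $G_r$ generate $NSym$. We abbreviate
$$x=G_1=H_1,\qquad E=G_2=x^2-H_2.$$

\section{Shapes with a Long First Row}\label{sec:stable}

Throughout this section, $\cB$ is a normalized lift.

\begin{definition}
The \emph{level} of a basis element of shape $\lambda$ is $|\bar\lambda|$. Let $\cB^k_n$ be the set of basis elements of degree $n$ and level $k$. Let $\cI^k$ be the span of the basis elements of level at least $k$. The \emph{level $k$ part} of an element of $NSym$ is its projection onto the span of the basis elements of level $k$.
\end{definition}

We have $\cI^j\cI^k\subseteq\cI^{j+k}$. If $b$ and $c$ have shapes $\mu$ and $\nu$, let $b*c$ be the term of $bc$ of shape $\mu+\nu$. This operation is associative, since a triple product has a unique term of largest shape. Define linear operators $R,L,U,V$ by their values on $b\in\cB$:
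$$Rb=b*x,\qquad Lb=x*b,\qquad bx=Rb+Ub,\qquad xb=Lb+Vb.$$
The operators $R$ and $L$ commute, preserve level, and send basis elements to basis elements. The operators $U$ and $V$ raise level by one. If $b$ has level $k$, then the level $k$ part of $bH_r$ is $b*H_r=R^rb$.

\subsection{Shapes with two rows}

The basis elements of level one are
$$p_n=b_{(n-1,1)}=H_{n-1}x-H_n\qquad\text{and}\qquad q_n=b_{(1,n-1)}=xH_{n-1}-H_n.$$
Here $p_2=q_2=E$, and $p_n\ne q_n$ for $n\ge3$. Computing the level one part of $xH_{n-1}x$ in two ways gives $p_{n+1}+Rq_n=q_{n+1}+Lp_n$. Therefore
\begin{equation}\label{eq:pq}
Lp_n=p_{n+1},\qquad Rq_n=q_{n+1}\qquad(n\ge2).
\end{equation}
The element $x*E*x=Rp_3=Lq_3$ is either $p_4$ or $q_4$. As we will see, this is the only choice involved in building a normalized lift.

\begin{definition}
A normalized lift is a \emph{Young lift} if $x*E*x=p_4$.
\end{definition}

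For example, \eqref{eq:right} gives $\ys_{(2,1)}x=\ys_{(3,1)}+\ys_{(2,2)}+\ys_{(2,1,1)}$, so $\{\ys_\alpha\}$ is a Young lift. Reversal exchanges $p_4$ and $q_4$, so exactly one of $\cB$ and $\rho(\cB)$ is a Young lift. \emph{For the rest of this section we assume that $\cB$ is a Young lift.}

\begin{lemma}\label{lem:one}
We have $Rp_n=p_{n+1}$ for $n\ge3$, and $Lq_n=p_{n+1}$ for $n\geq2$. The level one part of $x^N$ is $q_N+(N-2)p_N$, and the level one part of $H_2H_k$ is $p_{k+2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:pq}, we have $Rp_n=L^{n-3}Rp_3=p_{n+1}$, and then $Lq_n=R^{n-2}p_3=p_{n+1}$. The level one part of $x^N$ is $\sum_{i=2}^NR^{N-i}p_i$, which has the stated value. The level one parts of $x^2H_k$ and $EH_k$ are $q_{k+2}+Lq_{k+1}$ and $R^kE=q_{k+2}$, respectively. Subtracting gives the last claim.
\end{proof}

\begin{lemma}\label{lem:two}
Every term of $Ex^N$ whose shape has two rows is of the form $b_{(i,j)}$ with $i\le j$.
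\end{lemma}

\begin{proof}
The basis elements with at least three rows span an ideal, and we work in the quotient $\bar A$ by this ideal. It is generated by $x$ and $E$, and it has dimension $n$ in each degree $n\geq1$. In $\bar A$ we have $gE=g*E$ for every basis element $g$. For $j\geq i$, the element $b_{(j,i)}$ is a term of $H_jx^i$, so $b_{(j,i)}=U^iH_j$. Likewise $b_{(i,j)}=V^iH_j$.

Let $g$ have level one. The level two parts of $xH_{n-1}x$ and $xgx$ give
\begin{equation}\label{eq:diamond}
Uq_n=Vp_n,\qquad\qquad ULg+RVg=VRg+LUg.
\end{equation}
Put $e=b_{(2,2)}=E*E$. For $g\in\{p_3,q_3\}$, the second identity reads
$$b_{(3,2)}+Re=VRg+Le.$$
When $g=q_3$ we have $VRg=b_{(2,3)}$, so $Re=b_{(2,3)}$ and $Le=b_{(3,2)}$. Taking $g=p_3$ now gives $Uq_4=Vp_4=b_{(2,3)}$. Thus the level two part of $q_3x^2$ is $Uq_4+Re=2b_{(2,3)}$, and so $q_3E=b_{(2,3)}$. We obtain the relations
$$ExE=b_{(2,3)}=EEx,\qquad\qquad xxE=p_4+e=xEx.$$
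Hence $axE=aEx$ for every $a\in\bar A$ of positive degree.

It follows that the degree $n$ part of $\bar A$ is spanned by the monomials $x^{n-2i}E^i$ and $E^ix^{n-2i}$. There are $n$ distinct words of this form, so they give a basis. Those with $i\ge k$ lie in the image of $\cI^k$, and they span it by a dimension count. So for $0<2i<n$, the elements $H_{n-2i}*E^{*i}$ and $E^{*i}*H_{n-2i}$ are the two \emph{distinct} basis elements of shape $(n-i,i)$. Every basis element of $\bar A$ of positive degree is therefore a $*$-product of $x$'s and $E$'s with a well-defined first factor. We call this factor its \emph{type}.

The identity $gxE=gEx$ gives $U(g*E)=(Ug)*E$ for $|g|>0$. Since $UH_j=p_{j+1}=H_{j-1}*E$, we get $b_{(j,i)}=U^iH_j=H_{j-i}*E^{*i}$. This has type $x$ when $j>i$. Thus the elements of type $E$ are the $b_{(i,j)}$ with $i\le j$.

It remains to show that $R$ and $U$ preserve type $E$. This is clear for $R$. An element of type $E$ has the form $q_n*E^{*i}$, and $Uq_2=0$ in $\bar A$. So for $U$ it suffices to treat $Uq_n=Vp_n$ with $n\ge3$. Taking $g=p_n$ in \eqref{eq:diamond} gives
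$$b_{(n,2)}+RVp_n=Vp_{n+1}+LUp_n.$$
The first and last terms have type $x$, so they are equal. Hence $Vp_n=R^{n-3}e$, which has type $E$.
\end{proof}

\subsection{Stability}

We next show that each level stabilizes as the degree grows.

\begin{proposition}\label{prop:stable}
Fix $k\ge0$. The following hold for all sufficiently large $n$.
\begin{enumerate}
\item[(a)] The map $R:\cB^k_{n-1}\to\cB^k_n$ is a bijection.
\item[(b)] If $k\geq1$, then $RUg=URg$ for all $g\in\cB^{k-1}_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $k$, proving (a) before (b).

(a) This is clear for $k=0$, and for $k=1$ it follows from \eqref{eq:pq} and Lemma~\ref{lem:one}. Let $k\ge2$, and let $Z_n$ be the set of elements of $\cB^k_n$ which are not in the image of $R$. It suffices to show that $Z_n$ is empty for large $n$, since a sequence of surjections of finite sets is eventually a sequence of bijections.

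For large $n$ and $Y\subseteq Z_n$, there is a unique linear functional $\psi_Y$ on $NSym_n$ such that
\begin{itemize}
\item $\psi_Y$ vanishes on $\cI^{k+1}$ and on $NSym_{n-1}\,x$, and
\item $\psi_Y$ restricts to the indicator function of $Y$ on $\cB^k_n$.
\end{itemize}
Indeed, the condition $\psi_Y(gx)=0$ is automatic when $g$ has level at least $k$. For $g$ of smaller level it reads
\begin{equation}\label{eq:psi}
\psi_Y(Rg)=-\psi_Y(Ug).
\end{equation}
By (a) for smaller levels, this defines $\psi_Y$ on levels $k-1,\dots,0$ in turn. Here $Ug$ has at most $k$ terms. So for every basis element $b$ of level $j\le k$,
\begin{equation}\label{eq:sign}
(-1)^{k-j}\psi_Y(b)\ \text{ is an integer between $0$ and $k^k$.}
\end{equation}

We now examine left multiplication. For $2\le r\le k+1$, the functional $a\mapsto\psi_Y(G_ra)$ vanishes on $\cI^k$ and on $NSym\,x$. By uniqueness it is $\psi_\emptyset=0$. It is also zero for $r>k+1$, because then $G_r\in\cI^{k+1}$. Similarly, $a\mapsto\psi_Y(xa)$ is the functional $\psi_{L^{-1}Y}$. Note that $L^{-1}Y\subseteq Z_{n-1}$, since $L$ and $R$ commute.

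The $G_r$ generate $NSym$, so $L^{-1}Y$ is nonempty whenever $Y$ is. Thus
$$|Z_n|\le|L^{-1}Z_n|\le|Z_{n-1}|.$$
For large $n$ these are equalities, and then $L^{-1}Z_n=Z_{n-1}$. Write $\psi$ for $\psi_{Z_n}$ in each large degree $n$. For all $a$ of large degree we have shown that
$$\psi(xa)=\psi(a),\qquad\psi(Ea)=0,\qquad\psi(ax)=0.$$

We claim that $\psi(H_n)=0$ for large $n$. From $xH_{n-1}=H_n+q_n$ and \eqref{eq:sign} we get
$$|\psi(H_n)|=|\psi(H_{n-1})|+|\psi(q_n)|.$$
These integers are bounded. So for large $n$, the value $\psi(H_n)$ is constant and $\psi(q_n)=0$. Then $\psi(Uq_{n+1})=-\psi(q_{n+2})=0$. By Lemma~\ref{lem:two}, $b_{(2,n)}$ is a term of $Uq_{n+1}$, so \eqref{eq:sign} gives $\psi(b_{(2,n)})=0$. By Lemma~\ref{lem:one},
$$(x^2-E)H_n=H_2H_n=H_{n+2}+p_{n+2}+b_{(2,n)}.$$
Applying $\psi$ gives $\psi(p_{n+2})=0$. Since $H_{n+1}x=H_{n+2}+p_{n+2}$, the claim follows.

By \eqref{eq:psi} and (b) for smaller levels, $\psi(U^{j+1}H_{n-j-1})=-\psi(U^jH_{n-j})$ for $j<k$. Hence $\psi(U^kH_{n-k})=0$. In other words, for large $n$ no term of $U^kH_{n-k}$ lies in $Z_n$.

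Finally, suppose that $y\in Z_n$ with $n$ large. Then $L^Ny\in Z_{n+N}$ for all $N$. Now $L^Ny=H_N*y$ is a term of $H_Nx^n=(R+U)^nH_N$. So it is a term of $WH_N$ for some word $W$ in $R$ and $U$ which contains $U$ exactly $k$ times. The letter applied last is $U$, because $L^Ny$ is not in the image of $R$. When $N$ is large, (b) for smaller levels lets us reorder the other letters. Thus $WH_N=U^kH_{N+n-k}$, contradicting the previous paragraph.

(b) Let $g$ have level $k-1$, large degree, and shape $\lambda$. Fix a partition $\tau$ obtained by adding a cell to $\bar\lambda$. For each $i\geq 0$, the element $UR^ig$ has exactly one term $y_i$ whose shape $\nu$ satisfies $\bar\nu=\tau$. The terms of $gx^N$ with $\bar\nu=\tau$ are
$$R^{N-1}y_0,\quad R^{N-2}y_1,\quad\dots,\quad y_{N-1}.$$
By \eqref{eq:firstrow}, the product $gp_N$ has a term of this shape. By Lemma~\ref{lem:one}, $p_N$ occurs $N-2$ times in $x^N$. So at least $N-2$ of the displayed terms coincide.

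Use (a) to identify the sets $\cB^k_n$ for all large $n$. Then, for every $N$, at least $N-2$ of $y_0,\dots,y_{N-1}$ are equal. This common value does not depend on $N$ once $N\geq5$. So the sequence is eventually constant, which means that $y_{i+1}=Ry_i$ for large $i$. Thus $RU$ and $UR$ agree on $R^ig$ for large $i$. By (a) for level $k-1$, finitely many sequences $(R^ig)_{i\geq0}$ contain all elements of level $k-1$ and large degree. This proves (b).
\end{proof}

\subsection{The creation operators}

We can now identify the basis elements $b_\gamma$ for which the first part of $\gamma$ is large. The simplest instance is $\BB_m(x)=H_mx-H_{m+1}=b_{(m,1)}$.

\begin{theorem}\label{thm:creation}
Let $\cB$ be a Young lift and let $\beta$ be a composition. Then $\BB_m(b_\beta)=b_{(m,\beta)}$ for all sufficiently large $m$.
\end{theorem}

\begin{proof}
We prove the following by induction on $k$.
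\begin{quote}
$(P_k)$\quad If $a$ is homogeneous and $|a|\ge k$, then $\Phi_n(a)\in\cI^k$ for all large $n$.
\end{quote}
Here and below, the meaning of ``large'' may depend on the elements named. Statement $(P_0)$ is trivial. Assume $(P_0),\dots,(P_k)$. Step 1 shows that these imply the theorem for $|\beta|\le k$, and Steps 2 and 3 prove $(P_{k+1})$.

\medskip
{\bf Step 1.} Let $|\beta|=j\le k$. For any $a$ of degree $i$, the element $\Phi_n(a)$ is a combination of products $H_ma'$ with $m\ge n-i$, so it involves only levels at most $i$. By $(P_j)$ and \eqref{eq:Phi}, $\Phi_n(b_\beta)$ is therefore the level $j$ part of $H_{n-j}b_\beta$. By the Pieri rule this is a single term, of shape $(n-j,\lambda(\beta))$. So
\begin{equation}\label{eq:front}
\Phi_n(b_\beta)=b_{(n-j,\beta)}\qquad\text{for large }n.
\end{equation}

If $|a|<k$, then comparing levels in $\Phi_n(a)x=\Phi_{n+1}(a)+\Phi_{n+1}(ax)$ gives
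\begin{equation}\label{eq:RU}
R\Phi_n(a)=\Phi_{n+1}(a),\qquad U\Phi_n(a)=\Phi_{n+1}(ax).
\end{equation}
The first identity also holds when $|a|=k$. This is clear for $k=0$. For $k\geq1$ and $c\in\cB$ of degree $k-1$, Proposition~\ref{prop:stable}(b) gives
$$R\Phi_n(cx)=RU\Phi_{n-1}(c)=UR\Phi_{n-1}(c)=\Phi_{n+1}(cx).$$
The terms of $cx$ have distinct shapes, so the identity holds for each of them. Every basis element of degree $k$ is such a term.

\medskip
{\bf Step 2.} Suppose that all homogeneous components of $a$ have degree at least $k$. Let $D_n(a)$ be the level $k$ part of $\Phi_n(a)$. Call $a$ \emph{steady} if $RD_n(a)=D_{n+1}(a)$ for all large $n$, and \emph{null} if $D_n(a)=0$ for all large $n$. Both conditions are linear, and null elements are steady. By Step 1, elements of degree $k$ are steady. Statement $(P_{k+1})$ says that elements of degree greater than $k$ are null.

Taking $c=H_r$ in \eqref{eq:Phi} gives $R^rD_n(a)=\sum_{j=0}^rD_{n+r}(aH_j)$. If $a$ is steady, it follows by induction on $r$ that $aH_r$ is null for all $r\ge1$. Repeating this argument, we see that
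\begin{equation}\label{eq:steady}
\text{if $a$ is steady and $|c|>0$, then $ac$ is null.}
\end{equation}

\medskip
{\bf Step 3.} We prove the following by induction on $s=0,1,\dots,k$: if $b\in\cB$ has degree $k-s$ and $|\alpha|>s$, then $bH_\alpha$ is null. The case $s=k$ is $(P_{k+1})$, and the case $s=0$ follows from \eqref{eq:steady}.

Let $s\ge1$. Applying the induction hypothesis to the terms of $bH_{\alpha_1}$ shows that
\begin{equation}\label{eq:small}
bH_\alpha\text{ is null if $|\alpha|>s$ and $\alpha_1\le s$.}
\end{equation}
By \eqref{eq:steady}, it remains to prove that $bH_N$ is null for every $N>s$.

{\bf Case 1.} Suppose that $s=k$, so that $b=1$. For $N\geq k$ and large $n$, the level $k$ part of $H_{n-N}H_N$ is one basis element, of shape $(n-k,k)$. It is a term of $(R+U)^NH_{n-N}$. By Step 1 it is therefore a term of $\Phi_n(x^k)$, and its shape forces it to be $\Phi_n(H_k)$. On the other hand, \eqref{eq:Phi} shows that it equals $\sum_{j=k}^ND_n(H_j)$. Hence $H_N$ is null for all $N>k$.

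{\bf Case 2.} Suppose that $1\le s<k$. Let $j\le s$ and $j<N-1$. The level $j$ part of $\Phi_n(\eta(G_N))=H_{n-N}G_N$ is zero, since $G_N\in\cI^{N-1}$. By $(P_k)$ and \eqref{eq:front}, it follows that $\eta(G_N)$ has no component of degree $j$.

We first show that $bH_{s+1}$ is steady. Put $G=G_{s+1}$. The components of $\eta(G)$ have degree at least $s$. So those of $\eta(xG-Gx)=x\eta(G)-\eta(G)x$ have degree at least $s+1$. By $(P_{s+1})$, there is an $r$ such that $H_r(xG-Gx)\in\cI^{s+1}$. Since $\Phi_n(b)$ has level $k-s$, the elements
$$\Phi_n(b)H_rxG\qquad\text{and}\qquad\Phi_n(b)H_rGx$$
have the same level $k$ part. By \eqref{eq:Phi} and \eqref{eq:RU}, these parts are
$$D_{n+r+s+2}(b\,\eta(G))\qquad\text{and}\qquad RD_{n+r+s+1}(b\,\eta(G)).$$
Thus $b\,\eta(G)$ is steady. By \eqref{eq:small}, it is the sum of $\pm bH_{s+1}$, an element of degree $k$, and a null element. So $bH_{s+1}$ is steady.

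Next let $N\ge s+2$. All components of $\eta(G_N)$ have degree greater than $s$, and $\Phi_{n-N}(b)G_N\in\cI^{k+1}$. Therefore
\begin{equation}\label{eq:Gnull}
b\,\eta(G_N)\text{ is null.}
\end{equation}
Consider $N=s+2$. Since $\chi(G_{s+2})=e_{s+2}$, we have
$$\pm G_{s+2}=H_{s+2}-c_1\,xH_{s+1}-c_2\,H_{s+1}x+(\text{a polynomial in }H_1,\dots,H_s)$$
with $c_1+c_2=2$. So in $\eta(\pm G_{s+2})$, the monomials $H_{s+2}$ and $H_{s+1}$ have coefficients $1$ and $-1$. Every other monomial $H_\alpha$ which occurs has $bH_\alpha$ null, by \eqref{eq:steady} and \eqref{eq:small}. Thus for large $n$, \eqref{eq:Gnull} gives
$$D_n(bH_{s+2})=D_n(bH_{s+1}).$$
Call this element $\varepsilon$. By \eqref{eq:Phi}, the level $k$ parts of $\Phi_{n-s-1}(b)H_{s+1}$ and $\Phi_{n-s-2}(b)H_{s+2}$ are
$$\Phi_n(bH_s)+\varepsilon\qquad\text{and}\qquad\Phi_n(bH_s)+2\varepsilon.$$
Both have nonnegative integer coefficients in $\cB$, while the coefficients of $\Phi_n(bH_s)$ are $0$ or $1$. So the coefficients of $\varepsilon$ are integers which are at least $-1/2$, and hence they are nonnegative. By the Pieri rule, $\Phi_n(bH_s)+\varepsilon$ has the same number of terms as $bH_s$. Therefore $\varepsilon=0$, and both $bH_{s+1}$ and $bH_{s+2}$ are null.

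For $N>s+2$ we use induction on $N$. By \eqref{eq:steady} and \eqref{eq:small}, every monomial $H_\alpha\ne H_N$ occurring in $\eta(G_N)$ has $bH_\alpha$ null. The coefficient of $H_N$ is $\pm1$, so \eqref{eq:Gnull} shows that $bH_N$ is null.
\end{proof}

Theorem~\ref{thm:creation} concerns large degrees, but it has a consequence in every degree.

\begin{cor}\label{cor:pieri}
Let $\cB$ be a Young lift. For all $b\in\cB$ and $j\geq0$, the element $h_j^\perp b$ is a nonnegative integer combination of elements of $\cB$.
\end{cor}

\begin{proof}
By \eqref{eq:Phi}, we have $H_{n-|b|}b=\sum_j\Phi_n(h_j^\perp b)$. The left side has nonnegative integer coefficients. For large $n$, the map $\Phi_n$ sends the basis elements of degree at most $|b|$ to distinct basis elements. The result follows.
\end{proof}

\section{Proof of Main Theorem and Related Results}\label{sec:proof}

We begin with an example which shows how Corollary~\ref{cor:pieri} will be used.

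\begin{example}\label{ex:false}
We have $\YQS_{(2,1,2)}=F_{(2,1,2)}$ and $\YQS_{(3,1,1)}=F_{(3,1,1)}+F_{(2,2,1)}+F_{(2,1,2)}$. Change two elements of the Young quasisymmetric Schur basis by setting
$$B_{(3,1,1)}=\YQS_{(3,1,1)}-\YQS_{(2,1,2)},\qquad B_{(1,3,1)}=\YQS_{(1,3,1)}+\YQS_{(2,1,2)}.$$
The new basis satisfies (1) and (2) of Theorem~\ref{thm:main}. It also satisfies (3) in degrees at most $5$. Indeed, $\YQS_\alpha=F_\alpha$ for $|\alpha|\le3$, and the components of $\Delta(B_{(3,1,1)})$ in bidegrees $(4,1)$ and $(1,4)$ are
$$\YQS_{(3,1)}\otimes\YQS_{(1)}\qquad\text{and}\qquad\YQS_{(1)}\otimes(\YQS_{(2,1,1)}+\YQS_{(1,2,1)}).$$
However, the dual basis contains $b=\ys_{(2,1,2)}+\ys_{(3,1,1)}-\ys_{(1,3,1)}$, and \eqref{eq:down} gives
$$h_1^\perp b=\ys_{(1,1,2)}+\ys_{(2,2)}+\ys_{(2,1,1)}-\ys_{(1,2,1)}.$$
By Corollary~\ref{cor:pieri}, no choice of basis in higher degrees can complete this partial solution.
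\end{example}

\subsection{Proof of the main theorem}

We need a description of the terms which the two Pieri rules have in common.

\begin{lemma}\label{lem:common}
Let $\gamma=(m,w,k)$, where $m,k\geq1$ and $w$ is a possibly empty composition. Put $\alpha=(m,w)$ and $\beta=(w,k)$. Suppose that $\delta\ne\gamma$ and that $\ys_\delta$ occurs in both $\ys_\alpha H_k$ and $H_m\ys_\beta$. Using \eqref{eq:closed}, write $\delta=(f,d_C\beta)$ with $C\subseteq[1,f-1]$ and $|C|=f-m>0$. Then we have the following.
\begin{enumerate}
\item[(a)] Neither $w$ nor $\delta$ has a part in $[m,f-1]$.
\item[(b)] We have $f>k$.
\item[(c)] If $c\in C$ and $d_cd_{C\setminus\{c\}}\beta$ is defined, then it equals $d_C\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:right}, $\delta$ is obtained from $\alpha$ by applying operators $t_i$ in increasing order of $i$. The first part grows from $m$ to $f$, so each of $t_{m+1},\dots,t_f$ is applied and acts on the first part. Since $t_i$ acts on the rightmost part equal to $i-1$, no other part lies in $[m,f-1]$ at that stage. The earlier operators do not change parts of size at least $m$, and the later ones only create parts larger than $f$.

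(b) The shape $\lambda(\delta)$ is obtained from $\lambda(\beta)$ by adding cells in the columns $[1,f]\setminus C$, whereas $\lambda(\gamma)$ uses the columns $[1,m]$. So column $f$ is longer in $\lambda(\delta)$ than in $\lambda(\gamma)$. Both shapes are also obtained from $\lambda(\alpha)$ by adding at most one cell to each column, and $\lambda(\gamma)$ uses every column in $[1,k]$. Hence $f>k$.

(c) Put $\beta'=d_C\beta$. By \eqref{eq:right}, $\beta'$ has at least as many parts as $w$, and $\beta'_i\ge w_i$ for every position $i$ of $w$. Let $r$ be the first position of $\beta$ affected by $d_C$. We claim that $\tau=(\beta_r,\beta_{r+1},\dots)$ is weakly increasing.

This is clear if $r$ is the last position. Otherwise the part in position $r$ must be deleted, since $\beta'_r\ge w_r=\beta_r$. At most one part is deleted, so $\beta_i=w_i\le\beta'_i\le\beta_{i+1}$ for all positions $i\geq r$ of $w$. This proves the claim.

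No part to the left of $\tau$ belongs to $C$, by the choice of $r$. So the operators $d_c$ with $c\in C$, applied in any order, act within $\tau$ and keep it weakly increasing. When the result is defined, it is determined by its multiset of parts, which does not depend on the order.
\end{proof}

\begin{proposition}\label{prop:unique}
The only Young lift is $\{\ys_\alpha\}$.
\end{proposition}

\begin{proof}
Suppose that $\cB$ is a Young lift with $b_\gamma\ne\ys_\gamma$ for some $\gamma$. Choose such a $\gamma$ with $|\gamma|$ minimal and, subject to this, with $\lambda(\gamma)$ maximal in dominance order. Then $\gamma$ has at least two parts. Write $\gamma=(m,w,k)$, $\alpha=(m,w)$, and $\beta=(w,k)$.

Expand $b_\alpha H_k=\ys_\alpha H_k$ in both bases. The same shapes occur in the two expansions, once each. The terms of smallest shape are $b_\gamma$ and $\ys_\gamma$, and the two bases agree on all larger shapes. Therefore
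\begin{equation}\label{eq:dev}
b_\gamma=\ys_\gamma+\sum_{\delta\in S}(\ys_\delta-\ys_{\delta'}),
\end{equation}
where $S$ is a nonempty set of compositions with distinct shapes, all larger than $\lambda(\gamma)$, and $\delta'\ne\delta$ is a rearrangement of $\delta$. For each $\delta\in S$, the element $\ys_\delta$ occurs in the expansion \eqref{eq:right} of $\ys_\alpha H_k$, and $b_{\delta'}$ is a term of $b_\alpha H_k$ in the basis $\cB$.

Similarly, $H_m\ys_\beta-b_\gamma$ is a sum of elements $\ys_\epsilon$ of larger shape. So by \eqref{eq:dev}, each $\ys_\delta$ with $\delta\in S$ also occurs in $H_m\ys_\beta$. Thus Lemma~\ref{lem:common} applies to every $\delta\in S$.

Now apply $h_1^\perp$ to \eqref{eq:dev}. By Corollary~\ref{cor:pieri} and the minimality of $|\gamma|$, every negative summand must cancel. By \eqref{eq:down}, this gives the following.
\begin{quote}
$(*)$\quad If $\delta\in S$ and $i$ is a part of $\delta$, then $d_i\delta'=d_j\epsilon$ for some $j$ and some $\epsilon\in S\cup\{\gamma\}$.
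\end{quote}

Choose $\delta=(f,d_C\beta)\in S$ with $f$ maximal. We have $f\geq2$, and $\delta$ has no part $f-1$ by Lemma~\ref{lem:common}(a). So $d_f$ is injective on the rearrangements of $\delta$, and in particular
\begin{equation}\label{eq:neq}
d_f\delta'\ne d_f\delta.
\end{equation}
By $(*)$ we have $d_f\delta'=d_j\epsilon$, and \eqref{eq:neq} forces $\epsilon\ne\delta$. Write $\epsilon=(f',d_{C'}\beta)$ as in \eqref{eq:closed}, with $f'=m$ and $C'=\emptyset$ if $\epsilon=\gamma$. Put $I=[1,f]\setminus C$ and $I'=[1,f']\setminus C'$. These are the columns added to $\lambda(\beta)$ to form $\lambda(\delta)$ and $\lambda(\epsilon)$. Comparing shapes shows that
$$j\in I'\qquad\text{and}\qquad I\setminus\{f\}=I'\setminus\{j\}.$$
Since $I\ne I'$, we have $j\notin I$ and $f\notin I'$. As $f'\le f$ and $f'\in I'$, it follows that $f'<f$.

{\bf Case 1.} Suppose that $f-1\notin C$. Then $f-1\in I'$, so $f'=f-1$. Consequently $j\in C$ and $C'=C\setminus\{j\}$. Since $j\neq f-1$, Lemma~\ref{lem:common}(c) gives
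$$d_f\delta'=d_j\epsilon=(f-1,\,d_jd_{C\setminus\{j\}}\beta)=(f-1,\,d_C\beta)=d_f\delta.$$
This contradicts \eqref{eq:neq}.

{\bf Case 2.} Suppose that $f-1\in C$. Then $d_{f-1}$ is the first operator applied in $d_C$, so $\beta$ has a part $f-1$. By Lemma~\ref{lem:common}(a), this part is the last one, and so $k=f-1\ge m$.

By Lemma~\ref{lem:common}(b), every element of $S$ now has first part $k+1$. By Lemma~\ref{lem:common}(a), the last part of $\beta$ must be lowered from $k$ to $m-1$ in forming it. This uses all $k+1-m$ of the available operators. Hence
$$S=\{\delta\},\qquad C=[m,k],\qquad\delta=(k+1,w,m-1).$$
It follows that $\epsilon=\gamma$ and $j=m$, so $d_{k+1}\delta'=d_m\gamma=(m-1,w,k)$. Therefore
$$\delta'=(m-1,w,k+1).$$
Since $d_{k+1}$ acts on the leftmost part equal to $k+1$, there is no such part in $w$. Thus $w$ has no part in $[m,k+1]$.

Let $i\ne k+1$ be a part of $\delta$. Column $k+1$ is longer in $\lambda(d_i\delta')$ than in $\lambda(\gamma)$, so $d_i\delta'$ cannot be obtained by removing a cell from $\gamma$. By $(*)$,
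\begin{equation}\label{eq:last}
d_i\delta'=d_i\delta,\quad\text{and this composition begins with }k+1.
\end{equation}

{\bf Case 2a.} Suppose that $m\ge3$. Then $d_{m-1}\delta'$ begins with $m-2$, contradicting \eqref{eq:last}.

{\bf Case 2b.} Suppose that $m=2$. Then $d_1\delta'=(w,k+1)$, so \eqref{eq:last} forces $w$ to be empty. Thus $b_{\delta'}=q_{k+2}$ is a term of $b_\alpha H_k=H_2H_k$. This contradicts Lemma~\ref{lem:one}.

{\bf Case 2c.} Suppose that $m=1$. Then $\delta=(k+1,w)$ and $\delta'=(w,k+1)$, so $w$ is nonempty. All of its parts are at least $k+2$. Taking $i=w_1$ in \eqref{eq:last} and comparing the first two parts gives $w=(k+2)$. Thus $b_{(k+2,k+1)}$ is a term of $b_\alpha H_k=q_{k+3}H_k$, and hence of $Ex^{2k+1}$. This contradicts Lemma~\ref{lem:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
By Lemma~\ref{lem:label}, we may assume that the lift $\cB$ is normalized. One of $\cB$ and $\rho(\cB)$ is a Young lift. By Proposition~\ref{prop:unique}, $\cB$ is $\{\ys_\alpha\}$ or $\{\ns_\alpha\}$.
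\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (1) and (2), each $B_\alpha$ is homogeneous of degree $|\alpha|$. Let $\{b_\alpha\}$ be the dual basis. Condition (2) says that $\chi(b_\alpha)=s_{\lambda(\alpha)}$, and condition (3) says that its structure constants are nonnegative integers. So $\{b_\alpha\}$ is a lift.

The function $M_{(n)}$ occurs in $s_\lambda$ only when $\lambda=(n)$. By (1) and (2), it occurs in $B_\alpha$ only when $\alpha=(n)$, and there it has coefficient $1$. This says that $H_n=b_{(n)}$. The lift is therefore normalized, so it equals $\{\ys_\alpha\}$ or $\{\ns_\alpha\}$.
\end{proof}

\subsection{Consequences}

Theorem~\ref{thm:main} turns the positivity theorem of~\cite{AHM18} into a characterization.

\begin{cor}
The Young quasisymmetric Schur functions form the only basis which satisfies conditions (1)--(3) of Theorem~\ref{thm:main} and in which every dual immaculate function expands positively.
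\end{cor}

\begin{proof}
They have these properties by Theorem~\ref{thm:known} and \cite[Theorem 1.1]{AHM18}. The other candidate is excluded by $\dI_{(1,3)}=F_{(1,3)}=\QS_{(1,3)}-\QS_{(2,2)}+\QS_{(1,2,1)}$.
\end{proof}

Let $\theta$ be the Hopf automorphism of $QSym$ which complements the descent set indexing each $F_\alpha$. It sends $s_\lambda$ to $s_{\lambda'}$, where $\lambda'$ is the conjugate partition. As sets, the images of $\{\QS_\alpha\}$ and $\{\YQS_\alpha\}$ under $\theta$ are the row-strict quasisymmetric Schur basis~\cite{MR14} and its Young version~\cite{MN15}.

\begin{cor}
If $s_\lambda$ is replaced by $s_{\lambda'}$ in condition (2) of Theorem~\ref{thm:main}, then the only solutions are the two row-strict bases.
\end{cor}

\begin{proof}
Let $\cB$ be the dual basis of a solution. Apply Theorem~\ref{thm:dual} to its image under the adjoint of $\theta$. This shows that $\cB=\varphi(\cB')$, where $\cB'$ is dual to a row-strict basis and $\varphi$ is a graded automorphism with $\chi\varphi=\chi$. Each of $\cB$ and $\cB'$ has a unique element with commutative image $h_n$. By monomial positivity, as in the proof of Theorem~\ref{thm:main}, this element is $H_n$ in both cases. So $\varphi$ is the identity.
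\end{proof}

\subsection{The hypotheses}

None of the conditions in Theorem~\ref{thm:main} can be omitted. Applying the automorphism which sends $H_3$ to $H_3+H_1H_2-H_2H_1$ and fixes the other generators gives a lift which is not normalized, so (1) is needed. The fundamental basis shows that (2) is needed, and Example~\ref{ex:false} shows that (3) is needed. The integrality in (3) is also essential.

\begin{proposition}
There are uncountably many bases of $QSym$ which satisfy (1) and (2) and whose coproduct has nonnegative rational structure constants.
\end{proposition}

\begin{proof}
Let $r_\lambda$ be the number of rearrangements of $\lambda$. Given rational numbers $0<z_n<1$, put
$$B_\gamma=z_n\YQS_\gamma+(1-z_n)\,s_\lambda/r_\lambda\qquad\text{for $\gamma\vDash n$ and $\lambda=\lambda(\gamma)$.}$$
This is a basis satisfying (1) and (2). Let $\alpha$ and $\beta$ be nonempty, and put $c=c^{\lambda}_{\lambda(\alpha)\lambda(\beta)}$. The coefficient of $B_\alpha\otimes B_\beta$ in $\Delta(B_\gamma)$ is zero if $c=0$. Otherwise it tends to $c/r_\lambda>0$ as $z_n\to0$ with $z_1,\dots,z_{n-1}$ fixed. So each $z_n$ in turn may be any sufficiently small positive rational number.
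\end{proof}

\section{Future Directions}\label{sec:future}

Condition (2) of Theorem~\ref{thm:main} prescribes how many pieces each Schur function is split into. We used this in Lemma~\ref{lem:label}, and we have not been able to remove it.

\begin{question}
Suppose that a basis of $QSym$ satisfies (1) and (3), and that it can be partitioned into blocks of arbitrary sizes whose sums are the Schur functions. Must it be $\{\QS_\alpha\}$, $\{\YQS_\alpha\}$, or one of the two row-strict bases?
\end{question}

Our argument shows that a partial solution like the one in Example~\ref{ex:false} cannot be completed, but it does not say where the failure occurs. It would be interesting to know how many degrees beyond $n$ are needed to determine the basis in degree $n$. One can also ask for analogous classifications of refinements of the Schur $Q$-functions in the peak algebra, and of refinements of the Schur polynomials in the full polynomial ring, where the Demazure atoms are the natural candidate.

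\end{document}
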